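\documentclass{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\Si}{\Sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\title[Homotopic branched coverings]{Homotopic branched coverings and deformations of semistable elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
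We prove that two branched coverings of a surface with boundary are Hurwitz equivalent as soon as they are homotopic, with no hypothesis on the genera, on the boundary degrees or on the number of branch points. The same holds for maps to the quotient of the upper half-plane by any lattice with cusps.
It follows that a semistable elliptic surface over $\IP^1$ is determined up to equisingular deformation by its monodromy. We show that this last statement fails over curves of every genus at least three.
\end{abstract}

\maketitle

\section{Introduction}

The coverings of a compact Riemann surface with prescribed ramification over finitely many points, the \emph{special fibres}, form a Hurwitz space. The \emph{uniqueness problem} asks for a topological invariant which separates its connected components. A related problem asks whether the monodromy of an elliptic surface determines it up to deformations which preserve the singular fibres.

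The main cases in which an answer is known are the following:
\begin{itemize}
\item coverings of the sphere with at most two special fibres (see \cite{Cl} for none, \cite{Kl} and \cite{Na} for one, \cite{Wa} for two), and coverings of genus zero with one ramification point in each fibre (see \cite{LO});
\item coverings of a closed surface with no special fibre, where the conjecture of Berstein and Edmonds \cite{BE} was proved by Gabai and Kazez \cite{GK};
\item coverings whose number of simple branch points is large compared with the degree (see \cite{GHS}, \cite{Ka} and \cite{Ku});
\item elliptic surfaces with only nodal fibres (see \cite{Mo} and \cite{Ma}), and extremal elliptic surfaces with semistable fibres, which are rigid (see \cite{De}).
\end{itemize}
For elliptic K3 surfaces the components were computed by lattice theory in \cite{Sh}.

The main result of this paper (Theorem \ref{main}) concerns an arbitrary nonempty set of special fibres and an arbitrary number of further branch points. It says that the homomorphism induced on the fundamental groups of the punctured surfaces is a complete invariant. The target may have orbifold points. The closest earlier results are those of \cite{GK}, for closed surfaces, and the theorem of Edmonds \cite{Ed} on the existence of a branched covering in a homotopy class. For closed surfaces the degree and the image of the fundamental group already suffice. With three special fibres this is false, even in the presence of three simple branch points (Proposition \ref{many}).

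For the modular group we obtain the following answer to the second problem (Theorem \ref{elliptic}). A semistable elliptic surface with a section is determined by its monodromy, up to equisingular deformation and unramified quadratic twist. Over $\IP^1$ there is no such twist, so the monodromy is a complete invariant. Over a curve of genus at least $3$ it is not. We do not treat additive fibres, and we do not decide whether the twist is needed in genus $1$ and $2$.

\medskip
Section \ref{sec:cov} collects some facts on simple coverings. In Section \ref{sec:main} we state the main result and list the steps of its proof. The proof is given in Section \ref{sec:proof}. It relies on an invariant of maps between surfaces, which is constructed in Section \ref{sec:inv}. Sections \ref{sec:ell} and \ref{sec:three} deal with elliptic surfaces and with the thrice-punctured sphere.

\section{Simple coverings}\label{sec:cov}

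In this section we fix the terminology and we study the operation of adding two branch points with the same monodromy.

\begin{notation}
Surfaces are compact, smooth and oriented, and diffeomorphisms preserve the orientation. We denote by $T$ a connected surface with $\partial T\neq\emptyset$. We fix $y\in\partial T$ and set $\pi:=\pi_1(T,y)$. Groups act on fibres on the right.
\end{notation}

A smooth map $f:\Si\to T$ is \emph{admissible} if $\Si$ is connected, $f^{-1}(\partial T)=\partial\Si\neq\emptyset$, and $f$ is an orientation preserving local diffeomorphism near $\partial\Si$. Then $\partial\Si\to\partial T$ is a covering of constant degree $d\geq1$. Homotopies are taken relative to $\partial\Si$, and they can always be chosen through admissible maps. We call $f$ \emph{primitive} if it is surjective on fundamental groups. Any admissible map lifts to a primitive one with values in a connected covering of $T$. This covering is finite, because the lift has positive degree and hence is onto.

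A \emph{simple covering} is a branched covering $h$ of $T$, with possibly disconnected source, whose branch values are interior and whose local monodromies are transpositions. We write $|h|$ for the number of branch values and $I$ for the fibre over $y$. Two simple coverings are \emph{equivalent} if they become isomorphic after a motion of the branch values through distinct interior points. Such a motion changes neither $I$ nor the monodromy group $M(h)\subset\Sym(I)$.

We will use the following theorem, which extends that of Clebsch.

\begin{theorem}[Kluitmann \cite{Kl}]\label{kl}
Consider two sequences of transpositions of a finite set, each generating the full symmetric group. If they have the same length and the same product, then they are related by the braid moves $(\tau,\tau')\leftrightarrow(\tau',\tau'\tau\tau')$.
\end{theorem}

Let $N(h)\subset M(h)$ be the normal subgroup generated by the local monodromies of the branch values. It is generated by transpositions, so it is the product of the symmetric groups of its orbits. The group $\pi$ acts on
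$$
J(h):=I/N(h),
$$
and $h$ factors through the unramified covering of $T$ with fibre $J(h)$.

For distinct $x,x'\in I$, let $h\#(x,x')$ be the covering obtained by adding, close to $y$, two branch values with monodromy $(x\,x')$. We say that we add a \emph{tube}. The order in which tubes are added does not matter up to equivalence. The set $J(h\#(x,x'))$ is the quotient of $J(h)$ by the smallest $\pi$-invariant equivalence relation which identifies the classes of $x$ and $x'$. Moreover
\begin{equation}\label{drag}
h\#(x,x')\quad\text{is equivalent to}\quad h\#(xg,x'g)\qquad\text{for all }g\in M(h).
\end{equation}
To see this, drag the two new branch values together along a loop with monodromy $g$. Since their total monodromy is trivial, $h$ is not affected (cf.\ \cite{BE}).

Fix integers $d\geq2$ and $w\geq0$. A \emph{tubed covering} $(h;p_1,\ldots,p_b)$ consists of a simple covering $h$ of degree $d$ and of pairs $p_k\in J(h)\times J(h)$ such that:
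\begin{itemize}
\item $w-|h|-2b$ is even and non-negative;
\item the $\pi$-invariant equivalence relation on $J(h)$ generated by the $p_k$ has only one class.
\end{itemize}
Lift each $p_k$ to $I\times I$, and add a tube for each lift whose entries are distinct. The result has monodromy group $\Sym(I)$. Then add arbitrary tubes until there are $w$ branch values; by \eqref{drag} their choice is irrelevant. We denote the resulting equivalence class by $[h;p_1,\ldots,p_b]$.

\begin{lemma}\label{tubes}
The class $[h;p_1,\ldots,p_b]$ does not depend on the lifts. The following operations give a tubed covering with the same class:
\begin{enumerate}
\item[(a)] exchanging the entries of a pair, or applying one element of $\pi$ to both;
\item[(b)] replacing an entry of a pair by an element which is equivalent to it for the $\pi$-invariant relation generated by the other pairs;
\item[(c)] deleting a pair with equal entries;
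\item[(d)] deleting a pair which has a lift $(x,x')$ with $x\neq x'$, replacing $h$ by $h\#(x,x')$ and the other pairs by their images.
\end{enumerate}
\end{lemma}

\begin{proof}
The two defining conditions are clearly preserved. Let $h'$ be obtained from $h$ by adding the tubes of all the pairs except $p_k$, and let $(x,z)$ be the lift of $p_k$. For the first claim and for (b), we have to show that $x$ can be replaced by any other point $x'$ of its $N(h')$-orbit.

If $z$ is not in this orbit, the transposition $(x\,x')\in N(h')$ fixes $z$, and we apply \eqref{drag}. If $z$ is in this orbit, the second defining condition shows that $J(h')$ is a point, so $M(h')=\Sym(I)$. By \eqref{drag}, both choices then give the class of $h'$ with arbitrary tubes added.

Part (a) follows from \eqref{drag}. Parts (c) and (d) follow by choosing, for the pair in question, a lift with equal entries and the lift $(x,x')$ respectively.
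\end{proof}

\section{The main result}\label{sec:main}

In this section we state Theorem \ref{main}, and then we describe the steps of the proof.

Let $\Ga\subset\PSL_2(\IR)$ be a lattice which is not cocompact, and let $Y$ be the compact Riemann surface obtained from $\IH/\Ga$ by adding the cusps. A \emph{$\Ga$-curve} is a non-constant holomorphic map $j:C\to Y$, with $C$ compact and connected, whose local degrees over an elliptic point of order $m$ are all divisible by $m$. Let $S\subset C$ be the inverse image of the cusps. Then $j$ lifts to a holomorphic \emph{developing map} from the universal covering of $C-S$ to $\IH$. It is equivariant for a homomorphism
$$
\rho:\pi_1(C-S)\to\Ga,
$$
the \emph{monodromy}. Two monodromies are \emph{equivalent} if they agree up to conjugation in $\Ga$ and up to an orientation preserving homeomorphism of the pairs $(C,S)$.

The $\Ga$-curves with given genus and given ramification over each cusp form a locally closed algebraic subset of the Hurwitz space of maps to $Y$. Two of them are \emph{deformation equivalent} if they lie in the same connected component. If $\Ga$ is torsion free, this is the usual Hurwitz space with special fibres over the cusps.

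\begin{theorem}\label{main}
Two $\Ga$-curves are deformation equivalent if and only if their monodromies are equivalent.
\end{theorem}

The proof rests on the next result, which is proved in Section \ref{sec:inv}.

\begin{proposition}\label{invariant}
To every primitive admissible map $f:\Si\to T$ of degree $d\geq2$ one can attach an equivalence class $H(f)$ of simple coverings of $T$ such that:
\begin{enumerate}
\item[(i)] $H(f)$ depends only on the homotopy class of $f$;
\item[(ii)] $H(f\circ\varphi)=H(f)$ for every diffeomorphism $\varphi:\Si'\to\Si$;
\item[(iii)] if $f$ is a simple covering, then $H(f)$ is its class.
\end{enumerate}
\end{proposition}

It gives at once the topological form of our result.

\begin{theorem}\label{top}
Let $\Si$ be connected. Two simple coverings $\Si\to T$ which are homotopic relative to $\partial\Si$ are equivalent.
\end{theorem}

\begin{proof}
They lift to homotopic primitive simple coverings of a finite covering $\bar T$ of $T$. If the lifts have degree $1$ they are isomorphic; otherwise they are equivalent by Proposition \ref{invariant}. After a small perturbation, the motion of the branch values in $\bar T$ projects to a motion of distinct points of $T$.
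\end{proof}

\begin{remark}
The equivalence in Theorem \ref{top} involves an isomorphism of the sources. We do not claim that it is isotopic to the identity. This distinction is responsible for Theorem \ref{elliptic}~(3).
\end{remark}

\medskip
We prove Theorem \ref{main} in the following steps.
\begin{enumerate}
\item Reduce to a surjective monodromy, truncate the cusps, and join the two developing maps by an equivariant homotopy.
\item Replace each map of the homotopy by a \emph{filling}, an admissible map to the surface $T$ obtained by removing discs around the elliptic points.
\item Show that all the fillings of a map have the same invariant $H$.
\item Deduce that this invariant is constant along the homotopy.
\end{enumerate}

\begin{example}
The following case shows how $H$ is obtained. Let $h$ be an unramified covering of $T$ and let $x,x'\in I$. Remove two small discs close to $x$ and $x'$, and join their boundaries by an annulus which is mapped onto a loop $g\in\pi$. Assume that the resulting map $f$ is admissible and primitive, of degree at least $2$. Slide the first foot of the annulus along the lift of $g$ starting at $x$. The annulus becomes a tube, and the definition of Section \ref{sec:inv} gives
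$$
H(f)=[h;(xg,x')].
$$
If $h$ is ramified, or if there are several annuli, the result of the sliding depends on choices. Lemma \ref{tubes} controls this dependence.
\end{example}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

The monodromy is locally constant in families, so only one implication needs a proof. Let $j_1$ and $j_2$ be $\Ga$-curves with equivalent monodromies. We follow the steps above.

\medskip
(1) Identify the two punctured surfaces, and choose the developing maps so that they have the same monodromy $\rho$. Both curves map properly onto $\IH/\mathrm{Im}\,\rho$, so $\mathrm{Im}\,\rho$ has finite index in $\Ga$. A deformation of $(\mathrm{Im}\,\rho)$-curves gives a deformation of $\Ga$-curves, hence we can assume that $\rho$ is surjective. The curves have the same degree $d$, which can be read from the monodromy around $S$. If $d=1$ they are isomorphic, so we assume $d\geq2$.

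Perturb the developing maps near their critical points, replacing a germ $z^e$ by a general nearby polynomial of degree $e$. This is a deformation of $\Ga$-curves. After it, all the local degrees over an elliptic point of order $m$ equal $m$, and the branching outside the cusps and the elliptic points is simple.

Let $\IH_0$ be the complement in $\IH$ of an invariant family of small disjoint open horoballs. Set $O:=\IH_0/\Ga$, and identify $j_1^{-1}(O)$ and $j_2^{-1}(O)$ with a surface $\Si$. A \emph{$\Ga$-map} is a smooth $\rho$-equivariant map $\tilde\Si\to\IH_0$ such that the induced map $f:\Si\to O$ is admissible; we denote it also by $f$.

Both developing maps send a component of $\partial\tilde\Si$ diffeomorphically onto the same horocycle, the one preserved by the image of its stabilizer. After an isotopy of $\Si$ they therefore agree on $\partial\tilde\Si$. As $\IH_0$ is contractible and $\pi_1(\Si)$ acts freely on $\tilde\Si$, they are joined by a homotopy $f_t$ of $\Ga$-maps which is fixed on the boundary.

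\medskip
(2) Let $T$ be obtained from $O$ by removing small open discs around the elliptic points. Denote by $c_i$ the new boundary circles and by $m_i$ the orders. Choose disjoint discs $\De_i\subset O$, each cut off by a proper arc $b_i$, such that $\De_i$ contains $c_i$ in its interior. Then $A_i:=\De_i\cap T$ is an annulus.

Let $f$ be a $\Ga$-map transverse to the $b_i$, and let $R$ be a component of $f^{-1}(\De_i)$. The degree $d_R$ of $R\to\De_i$ is non-negative, since it can be computed over a point of $\partial O$. The components of the inverse image of $\De_i$ in $\IH_0$ are discs with stabilizer $\IZ/m_i$, so $f$ defines a principal $\IZ/m_i$-covering of $R$. Its total monodromy along $\partial R$ vanishes, hence $m_i$ divides $d_R$.

A \emph{filling} of $f$ is an admissible map $f':\Si'\to T$ obtained as follows. From the interior of each $R$ we remove $d_R/m_i$ open discs, and we call $R'$ what remains. We keep $f$ outside the $R$ and near each $\partial R$. We require that $f'(R')\subset A_i$, and that each new boundary circle covers $c_i$ with degree $m_i$. The cyclic covering of degree $m_i$ of $A_i$ then pulls back to a covering of $R'$ which extends to $R$. Finally we require that this covering be isomorphic, relative to $\partial R$, to the one defined by $f$.

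Note that the restrictions of $j_1$ and $j_2$ over $T$ are fillings, and that they are simple coverings.

\begin{lemma}\label{exist}
Fillings exist, and they are primitive.
\end{lemma}

\begin{proof}
Fix the discs and the boundary values on $\partial R'$. The total degree along $\partial R'$ is zero, so the boundary values extend to a map $R'\to A_i$. The homotopy classes of extensions form a torsor under
$$
H^1(R',\partial R';\IZ)\cong H_1(R';\IZ).
$$
In the same way, the $\IZ/m_i$-coverings of $R$ with given restriction to $\partial R$ form a torsor under $H_1(R;\IZ/m_i)$. The two actions are compatible through the natural map
\begin{equation}\label{red}
H_1(R';\IZ)\to H_1(R;\IZ/m_i).
\end{equation}
This map is surjective, so fillings exist.

The composition $\pi_1(\Si')\to\pi_1(T)\to\Ga$ is induced by $\rho$, hence it is surjective. Let $\bar T\to T$ be the covering defined by the image of $\pi_1(\Si')$. Since $\Si'$ maps onto $\bar T$, every circle of $\bar T$ over $c_i$ has degree dividing $m_i$. Thus $\pi_1(T)$ acts on the fibre through $\Ga$. The action is transitive and $\pi_1(\Si')$ has a fixed point, so $\bar T=T$.
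\end{proof}

(3) We now compare the different fillings.

\begin{lemma}\label{unique}
If $f'$ and $f''$ are fillings of $f$, then $H(f')=H(f'')$.
\end{lemma}

\begin{proof}
We can assume that they differ on one component $R$ only, and we set $m:=m_i$. By Proposition \ref{invariant}~(ii), we can also assume that they have the same discs and the same boundary values. They then differ by an element of the kernel of \eqref{red}. This kernel is generated by the classes of the new boundary circles, and by the classes $m[\gamma]$ with $\gamma$ a simple closed curve in $R'$.

Suppose first that $d_R>0$. We show that each generator, with either sign, is obtained by composing with a diffeomorphism. Let $\beta$ be a new boundary circle. Rotating $\beta$ by one $m$-th of a turn, by a diffeomorphism supported in a collar, preserves the boundary values and changes the class by $\pm[\beta]$. Given $\gamma$, join it to $\beta$ by an embedded arc. Let $\gamma'$ be the curve which bounds a pair of pants together with $\gamma$ and $\beta$, oriented so that $[\gamma']=[\gamma]\pm[\beta]$. If the map has degree $a$ on $\gamma$, it has degree $a\pm m$ on $\gamma'$. Opposite Dehn twists along $\gamma$ and $\gamma'$ change the class, up to a sign which we can choose, by
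$$
a[\gamma]-(a\pm m)[\gamma']\equiv\mp m[\gamma]\pmod{[\beta]}.
$$
This proves the claim when $d_R>0$.

Suppose now that $d_R=0$. Then $R=R'$ is disjoint from $\partial\Si'$, and the difference of the two fillings is divisible by $m$. We reduce to the previous case by a homotopy which is the same for both maps. Complete the $b_i$ to a system of disjoint proper arcs which cuts $T$ into polygons, and make the maps transverse to it. The inverse image of this system consists of arcs and circles, and it cuts $\Si'$ into regions.

Since $\Si'$ is connected and $\partial R$ consists of circles, some circle $c$ bounds a region $Q$ which meets $\partial\Si'$. The region $Q$ is mapped to a polygon, and $c$ to one of its sides. A boundary component of $Q$ which meets $\partial\Si'$ runs over all the sides of the polygon (see Section \ref{sub:diagram}). Hence we can join $c$, by an embedded path in $Q$, to an arc lying over the same side. Push the image of this path across that side, as in Stallings' binding tie argument \cite{St1}. This homotopy is supported near the path, and it replaces $c$ and the arc by their band sum.

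The number of circles has decreased, so by repeating the operation we reach a step at which $c\subset\partial R$. After that step, $R$ is contained in a component of the inverse image of $A_i$ which has positive degree. This component has a boundary circle covering $c_i$ with degree $m$, and on it the two maps still differ by a multiple of $m$. The argument of the first case applies.
\end{proof}

(4) A filling with respect to smaller discs $\De_i$ is also a filling with respect to larger ones. Fix a nested family of such discs, cut off by parallel arcs. By Sard's theorem any $\Ga$-map $f$ is transverse to some of these arcs, and by Lemma \ref{unique} the class $H(f):=H(f')$ does not depend on any choice.

If $f_{t_0}$ is transverse to the $b_i$, so is $f_t$ for $t$ close to $t_0$. After an isotopy of $\Si$ the surfaces $f_t^{-1}(\De_i)$ do not depend on $t$, and a filling of $f_{t_0}$ extends to a continuous family of fillings. By Proposition \ref{invariant} the class $H(f_t)$ is locally constant, hence constant.

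By Proposition \ref{invariant}~(iii), the restrictions of $j_1$ and $j_2$ over $T$ are equivalent simple coverings. The motion of their branch values is a path of $\Ga$-curves from $j_1$ to $j_2$. This proves Theorem \ref{main}. \qed

\section{The invariant of a map between surfaces}\label{sec:inv}

In this section we prove Proposition \ref{invariant}. We cut the source along the inverse image of a system of arcs. The arcs of the inverse image define a covering, and its circles define a labelled graph, from which we read a tubed covering. Along a homotopy, the graph changes by folds in the sense of \cite{St2} and the covering changes by moving a branch value.

Fix disjoint proper co-oriented arcs $a_1,\ldots,a_r$, avoiding $y$, which cut $T$ into a polygon $P$. Set $K:=\partial T\cup a_1\cup\cdots\cup a_r$. Let $g_j\in\pi$ be the loop which crosses $a_j$ once, positively, and crosses no other arc.

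\subsection{Labelled graphs}

Let $h$ be a simple covering with no branch value on $K$. A \emph{piece} of $h$ is a component of its restriction over $P$. The points of $I$ in one piece $v$ have the same class $s(v)\in J(h)$.

Let $G$ be a finite oriented graph with edges labelled by elements of $\pi$; reversing an edge inverts its label. Its vertices are the pieces of $h$, called \emph{visible}, and some further vertices, called \emph{hidden}. We assume that each hidden vertex is connected in $G$ to a visible one.

A \emph{rooting} is a forest which contains all the vertices and has exactly one visible vertex in each component. Given a rooting, $s$ extends uniquely to all the vertices so that $s(v')=s(v)g$ for each edge $v\to v'$ of the forest with label $g$. Each of the remaining
$$
b=\#\{\text{edges}\}-\#\{\text{hidden vertices}\}
$$
edges gives a pair $(s(v)g,s(v'))$. We call $(h,G)$ a \emph{diagram} if $h$ and these pairs form a tubed covering, and we denote its class by $[h,G]$.

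\begin{lemma}\label{root}
This condition and the class $[h,G]$ do not depend on the rooting.
\end{lemma}

\begin{proof}
Rootings are the spanning trees of the graph obtained by identifying all the visible vertices. So it is enough to exchange one edge $e$ of the forest for another edge $e'$. Removing $e$ cuts off a tree $G_0$ of hidden vertices, and $e'$ joins $G_0$ to its complement. The new function $s'$ agrees with $s$ outside $G_0$. Fix $v_0\in G_0$. For each $v\in G_0$ there is $k_v\in\pi$ such that
$$
s(v)=s(v_0)k_v,\qquad s'(v)=s'(v_0)k_v.
$$
Up to Lemma \ref{tubes}~(a), the pair of $e'$ for $s$ and the pair of $e$ for $s'$ are both equal to $(s(v_0),s'(v_0))$. In the other pairs, some entries $s(v_0)k$ are replaced by $s'(v_0)k$. This is allowed by Lemma \ref{tubes}~(b).
\end{proof}

We can \emph{contract} an edge with label $1$. If it is a loop, we delete it. Otherwise we delete it and identify its ends. When both ends are visible, we also join the two pieces of $h$ by a tube.

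\begin{lemma}\label{contract}
Contracting an edge with label $1$ gives a diagram with the same class.
\end{lemma}

\begin{proof}
A loop gives a pair with equal entries, and we use Lemma \ref{tubes}~(c). If the ends are distinct and both visible, we use Lemma \ref{tubes}~(d). In the remaining case we choose a rooting which contains the edge; then the pairs do not change.
\end{proof}

By the last argument we can also subdivide an edge with label $g$, by a hidden vertex, into two edges with labels $g$ and $1$.

\subsection{The diagram of a map}\label{sub:diagram}

Let $f:\Si\to T$ be primitive and admissible, of degree $d\geq2$, and transverse to the $a_j$. Set
$$
w:=d\chi(T)-\chi(\Si),\qquad I:=f^{-1}(y).
$$
The oriented curve $f^{-1}(a_j)$ consists of arcs and circles. Since $f$ preserves the orientation near the boundary, each arc joins a point over one end of $a_j$ to a point over the other end. Hence $\partial\Si$ together with all the arcs is a graph $\tilde K$ which, as an abstract graph, is a covering of $K$ of degree $d$. Let $\delta\in\Sym(I)$ be its monodromy along $\partial P$.

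Cut $\Si$ along all the arcs and circles, and call \emph{regions} the components. A boundary component of a region is either a copy of a circle, or a lift of a multiple of $\partial P$ to $\tilde K$. The components of the second kind correspond to the cycles of $\delta$. For a region $R$, we denote by $I_R$ the set of the points of $I$ in $R$, by $k_R$ the number of cycles of $\delta$ in $I_R$, and by $\gamma_R$ the genus. We call $R$ visible if $I_R\neq\emptyset$, and hidden otherwise.

Let $G_f$ be the graph whose vertices are the regions, with one edge for each circle. The edge of a circle over $a_j$ goes from its negative side to its positive side and has label $g_j$. Since $\Si$ is connected, each hidden vertex is connected to a visible one. From $\chi(T)=1-r$ and $\chi(\Si)=\sum_R\chi(R)-rd$ we get
\begin{equation}\label{count}
w=d-\sum_R\chi(R)=\sum_{R\text{ visible}}(|I_R|+k_R-2)+2b+2\sum_R\gamma_R .
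\end{equation}

A \emph{model} of $f$ is a simple covering $h$ which extends $\tilde K\to K$, whose pieces have fibres the nonempty sets $I_R$, and which satisfies $|h|+2b\leq w$. The restriction of $\delta$ to $I_R$ is a product of $|I_R|+k_R-2$ transpositions which act transitively: take $|I_R|-k_R$ of them for the cycles, and $k_R-1$ tubes. By \eqref{count} there is therefore a model $h_{\min}$ with planar pieces.

\begin{lemma}\label{model}
For any model $h$, the pair $(h,G_f)$ is a diagram, and its class does not depend on $h$.
\end{lemma}

\begin{proof}
By the Riemann-Hurwitz formula, the number of branch points on the piece of $h$ with fibre $I_R$ exceeds $|I_R|+k_R-2$ by twice its genus. By Theorem \ref{kl}, applied to each piece, $h$ is equivalent relative to $K$ to $h_{\min}$ with some tubes added inside the pieces. These tubes lift pairs with equal entries in $J(h_{\min})$. By Lemma \ref{tubes}~(c) and (d), it remains only to show that $(h_{\min},G_f)$ is a diagram.

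The numerical condition follows from \eqref{count}. Let $\bar J$ be the quotient of $J(h_{\min})$ by the invariant relation generated by the pairs, and let $\bar T\to T$ be the covering with fibre $\bar J$. Let $R^-$ and $R^+$ be the regions on the two sides of a component of $f^{-1}(a_j)$. Then $s(R^+)=s(R^-)g_j$ in $\bar J$. For an arc this holds already in $J(h_{\min})$, and for a circle it holds by the definition of $\bar J$. Sending each region $R$ to the sheet $s(R)$ over $P$, we obtain a lift $\Si\to\bar T$ of $f$, which maps $I$ onto $\bar J$. So $\bar T$ is connected, and $\bar T=T$ because $f$ is primitive.
\end{proof}

We define
$$
H(f):=[h,G_f].
$$
Property (ii) of Proposition \ref{invariant} is clear. If $f$ is a simple covering transverse to the arcs, there are no circles and $f$ is its own model. This gives (iii) for such coverings. Once (i) is proved for transverse maps, $H$ extends to all the primitive admissible maps by homotopy, and (ii) and (iii) hold in general.

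\subsection{Invariance under homotopy}

Along a generic homotopy the curves $f^{-1}(a_j)$ change by isotopies and by finitely many Morse modifications. The birth of a circle adds to $G_f$ a hidden vertex of valence one. Its edge belongs to every rooting, so the pairs do not change. The death of a circle is the inverse move.

It remains to consider a saddle, that is a surgery along a band which joins two strands of $f^{-1}(a_j)$ on the same side. If the two strands belong to the same component, the surgery splits off a circle, because it respects the orientations. Reversing the time if necessary, we can therefore assume that they belong to different components. We distinguish three cases.

In the first two, one of the components is a circle $c$ and we call $\ell$ the other. Let $R$ be the region which contains the band. Let $R_1$ and $R_2$ be the regions on the other side of $\ell$ and of $c$, and let $g=g_j^{\pm1}$ be the label for leaving $R$. These regions need not be distinct. The band joins two different boundary components of $R$, so $R$ remains connected. The surgery merges $c$ with $\ell$ and $R_2$ with $R_1$, and it does not change $\tilde K\to K$.

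\medskip
\emph{Two circles.} Subdivide the two edges as
$$
R\xrightarrow{\ g\ }v_1\xrightarrow{\ 1\ }R_1,\qquad R\xrightarrow{\ g\ }v_2\xrightarrow{\ 1\ }R_2,
$$
and choose a rooting which contains the two edges with label $g$. Then $s(v_1)=s(v_2)$. Identifying these two edges gives a graph with a rooting and with the same pairs. Now contract the two edges with label $1$. We obtain the graph of the new map together with a model of it, and by Lemma \ref{contract} the class has not changed.

\medskip
\emph{An arc and a circle.} Here $R$ and $R_1$ are visible, and $s(R_1)=s(R)g$. Subdivide the edge of $c$ as above, and choose a rooting which contains $R\to v_2$. Replacing this edge by an edge $R_1\to v_2$ with label $1$ changes neither $s$ nor the pairs. We conclude as before by contracting the two edges with label $1$.

\medskip
\emph{Two arcs.} At the critical time the two arcs cross at one point. A neighbourhood of the resulting graph is a covering of a neighbourhood of $K$, with one simple branch point over $a_j$. Cut $\Si$ along the critical curves. The regions adjacent to the crossing are visible, while the circles and the hidden regions are the same as before and after the surgery. The sum of the Euler characteristics of the regions has increased by one. So the computation which gave \eqref{count} now gives
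$$
w=1+\sum_{R\text{ visible}}(|I_R|+k_R-2)+2b+2\sum_R\gamma_R ,
$$
where $R$ runs over the critical regions. We can therefore extend the covering over the rest of $T$, with one planar piece for each visible critical region. We obtain a simple covering $h_0$ with $|h_0|+2b\leq w$.

Push the branch value which lies on $a_j$ to either side, and call $h_-$ and $h_+$ the two coverings. Near the branch point the inverse image of $a_j$ is $\{\mathrm{Re}\,z^2=\pm\varepsilon\}$, and these are the two resolutions of the crossing. Hence $h_-$ and $h_+$ are models of the maps before and after the surgery. They are equivalent, and $J(h_-)=J(h_+)$.

Choose the same circles as a rooting in both graphs. A side of a circle which lies in a visible critical region has the same value of $s$ for $h_-$ and for $h_+$, namely the class of the points of $I$ in that region. The pairs are therefore the same, and so are the classes. This completes the proof of Proposition \ref{invariant}. \qed

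\section{The case $\Ga=\PSL_2(\IZ)$}\label{sec:ell}

Here an \emph{elliptic surface} over $C$ is relatively minimal, has a section and has at least one singular fibre. It is given by a line bundle $L$ on $C$ and by an equation
$$
v^2=u^3+Au+B,\qquad A\in H^0(L^4),\quad B\in H^0(L^6).
$$
It is \emph{semistable} if all its singular fibres are of type ${\rm I}_n$, that is if $A$ and $B$ have no common zero. A deformation of $(C,L,A,B)$ is \emph{equisingular} if it preserves the types of the singular fibres. The monodromy takes values in $\SL_2(\IZ)$, and equivalence is defined as in Section \ref{sec:main}. Over $\IP^1$, an equivalence class is a factorization of the identity up to Hurwitz moves and conjugation.

\begin{theorem}\label{elliptic}
\leavevmode
\begin{enumerate}
\item Two semistable elliptic surfaces have equivalent monodromies in $\PSL_2(\IZ)$ if and only if one is an equisingular deformation of an unramified quadratic twist of the other.
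\item Two semistable elliptic surfaces over $\IP^1$ are equisingular deformations of each other if and only if their monodromies are equivalent.
\item For every $g\geq3$, there are two semistable elliptic surfaces over a curve of genus $g$ whose monodromies are equivalent in $\SL_2(\IZ)$, and which are not equisingular deformations of each other.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The $j$-invariant of a semistable surface is a $\PSL_2(\IZ)$-curve, whose monodromy is the projectivized monodromy of the surface. Write $j^*(0)=3D_A$ and $j^*(1728)=2D_B$. Then $D_A$ and $D_B$ are the divisors of $A$ and $B$, so $L^2\cong\mathcal O(D_B-D_A)$.

Conversely, since $3D_A\sim2D_B$, any square root $L$ of $\mathcal O(D_B-D_A)$ satisfies $L^4\cong\mathcal O(D_A)$ and $L^6\cong\mathcal O(D_B)$. It determines a unique semistable surface with invariant $j$. Thus a deformation of $j$ lifts to an equisingular deformation of the surface, and two semistable surfaces with the same $j$ differ by an unramified quadratic twist. The claim follows from Theorem \ref{main}.

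\medskip
(2) This follows from (1), because $\IP^1$ is simply connected.

\medskip
(3) Take the Hesse pencil over the modular curve $X(3)=\IP^1$. It has four fibres of type ${\rm I}_3$, and its monodromy is trivial modulo $3$. Let $C\to X(3)$ be a double covering branched at $2g+2$ points which are not cusps, and let $\rho_0$ be the monodromy of the pulled back surface. For $\eta\in H^1(C;\IZ/2)$, let $X_\eta$ be its twist, with monodromy $\eta\otimes\rho_0$.

Choose a disc which contains $2g+1$ of the branch values and no cusp. Its inverse image $R$ has genus $g$ and one boundary component. The diffeomorphisms supported in $R$ preserve $\rho_0$. They induce the whole symplectic group of $H^1(C;\IZ/2)$, which is transitive on the nonzero elements. So all the $X_\eta$ with $\eta\neq0$ have equivalent monodromies.

In an equisingular deformation of $X_\eta$, the monodromy stays equal to $\pm1$ modulo $3$. Hence the base remains a double covering of $X(3)$, and this sign recovers $\eta$. On a hyperelliptic curve, $\eta$ corresponds to a partition of the $2g+2$ Weierstrass points into two sets of even size, and the sizes are constant in families. For $g\geq3$ the sizes $\{2,2g\}$ and $\{4,2g-2\}$ are different.
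\end{proof}

\section{The case of the thrice-punctured sphere}\label{sec:three}

In this section we show that the invariant of Theorem \ref{main} cannot be replaced by the degree, the ramification and the image of the fundamental group. The construction uses the Hermitian lattices attached to flat cone spheres, as in \cite{Th}.

For $d$ divisible by $6$, let $\mathcal H_d$ be the Hurwitz space of the maps $\IP^1\to\IP^1$ of degree $d$ with three special fibres of types
$$
(6,\ldots,6,1,1,1,1,1,1),\qquad(3,\ldots,3),\qquad(2,\ldots,2),
$$
whose other branching is simple and whose monodromy group is the full symmetric group. By the Riemann-Hurwitz formula these maps have three simple branch points.

\begin{proposition}\label{many}
There is $c>0$ such that $\mathcal H_d$ has at least $cd^3$ connected components for infinitely many $d$.
\end{proposition}

\begin{proof}
Let $\zeta:=e^{\pi\sqrt{-1}/3}$ and $E:=\IC/\IZ[\zeta]$. We identify the target with $E/\mu_6$, and the three special points with the branch values of $E\to E/\mu_6$. Let $Z$ be the smooth plane sextic $z^6=\prod_{i=1}^6(t-t_i)$, with the automorphism $\sigma:z\mapsto\zeta z$. Set
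$$
\Lambda:=\{v\in H^1(Z;\IZ[\zeta])\mid\sigma^*v=\zeta v\}.
$$
The holomorphic forms on $Z$ have the basis $t^az^b\,dt/z^5$, with $a+b\leq3$, on which $\sigma$ acts by $\zeta^{b+1}$. So $\zeta$ occurs four times and $\bar\zeta$ does not occur. It follows that $\Lambda$ has rank $4$ over $\IZ[\zeta]$ and consists of classes of holomorphic forms. The cup product makes it a definite Hermitian lattice, with finite isometry group.

Integrating a nonzero $v\in\Lambda$ from a fixed point of $\sigma$, we get an equivariant map $Z\to E$. Its degree $d(v)$ is a fixed multiple of the Hermitian norm of $v$. Perturb it equivariantly, as a branched covering, so that its critical points become simple and their values become distinct points with trivial stabilizer. The quotient by $\mu_6$ is a map $j_v:\IP^1\to\IP^1$ of degree $d(v)$ with the required ramification.

Assume that $v$ is primitive, so that its periods generate $\IZ[\zeta]$. Then $j_v$ induces a surjection onto the orbifold fundamental group $\IZ[\zeta]\rtimes\mu_6$ of $E/\mu_6$. As in the proof of Lemma \ref{exist}, $j_v$ does not factor through a nontrivial covering ramified only over the special points. Hence $J(j_v)$ is a point and $j_v\in\mathcal H_{d(v)}$.

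Conversely, for any $j\in\mathcal H_d$ the normalized fibre product with $E$ is a curve of the form $Z$, with an equivariant map to $E$. The isometry class of the resulting pair $(\Lambda,v)$ is locally constant on $\mathcal H_d$. So each component contains $j_v$ for a bounded number of vectors $v$. The primitive vectors have positive density in $\Lambda$, which has rank $8$ over $\IZ$. Therefore the number of those with $d(v)\leq n$ grows like $n^4$, and the claim follows.
\end{proof}

\end{document}
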